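\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rmk}[theorem]{Remarks}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\M{\mathsf{M}}
\def\B{\mathbb{B}}
\def\cP{\mathcal{P}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\supp{\operatorname{supp}}
\def\eps{\varepsilon}

\begin{document}

\title[Failure of Backward Uniqueness for the Yamabe Flow]{Failure of Backward Uniqueness for the Yamabe Flow on Non-Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that backward uniqueness fails for every Yamabe flow on a connected non-compact manifold of dimension $n\ge3$. Given such a flow and a time $T$, we construct a second smooth flow which differs from it at each time before $T$ and coincides with it from $T$ on. The second flow is complete if the first one is. In particular, a complete Yamabe flow on $\R^n$ can become Euclidean in finite time, and the initial data with this behavior are dense in $L_{1,loc}$. The proof reproduces a prescribed source term by many shrinking spheres and removes the resulting error by exact controllability.
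\end{abstract}

\maketitle

\section{\bf Introduction}

The aim of this paper is to prove that the Yamabe flow
\begin{equation}\label{YF}
\partial_t g=-R_g\,g
\end{equation}
on a non-compact manifold is not determined backward in time. Two smooth complete solutions can be different up to a time $T$ and identical afterwards, and every solution is met by another one in this way.

Let $(\M,g_0)$ be a Riemannian manifold of dimension $n\geq 3$ and write $g=u^{4/(n-2)}g_0$. After a linear change of the time variable, which we make once and for all, \eqref{YF} becomes the fast diffusion equation
\begin{equation}\label{FD}
\cP[u]:=\partial_t u^p-Lu=0,\qquad p=\frac{n+2}{n-2},\quad L=\Delta-V,\quad V=\frac{n-2}{4(n-1)}R_{g_0}.
\end{equation}
Y.~Shao and G.~Simonett \cite{ShaoSim} developed continuous maximal regularity on the uniformly regular manifolds of H.~Amann \cite{Ama13}. In the absence of a boundary these are the manifolds of bounded geometry \cite{DSS}. Their main application says that, for a real analytic background metric, the solution of \eqref{FD} is real analytic in space and time if its initial value lies in a little H\"older space and is bounded away from zero. Two such flows which meet at some time have therefore always been equal.

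The purpose of this line of work is to free geometric flows from assumptions on the geometry at infinity. For the forward problem much has been achieved. On $\R^n$, M.A.~Herrero and M.~Pierre \cite{HP} proved existence and uniqueness for the fast diffusion equation with no growth condition at all. On surfaces, P.~Topping \cite{Top15} proved that instantaneously complete flows are unique. For Yamabe flows with incomplete or unbounded data we refer to Y.~Shao \cite{Shao18} and M.~Schulz \cite{Sch1,Sch2}, and for recent progress on the Ricci flow to S.~Huang and Z.~Peng \cite{HuangPeng}. Analyticity in the space variable is a local property \cite{DKV}.

The backward problem is less well understood. The theorems of B.~Kotschwar \cite{Kot10,Kot15} on backward uniqueness and time analyticity of the Ricci flow assume bounded curvature; see \cite{BDM} for a recent conjecture on analyticity beyond that setting. Linear results such as \cite{ESS} need bounds on the coefficients and on the growth of the solution. For the heat equation, positivity can replace the growth condition: non-negative solutions are analytic in time by the representation theorem of D.V.~Widder \cite{Wid}, and the counterexample of B.F.~Jones \cite{Jones} changes sign. A conformal factor is positive. One may thus hope that the analyticity theorem of \cite{ShaoSim}, or at least backward uniqueness, holds for all complete Yamabe flows, in particular on $\R^n$.

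We show that this is false on every non-compact manifold. Let $\M$ be connected and non-compact, and let $g(t)$, $t\in[0,T]$, be \emph{any} smooth Yamabe flow on $\M$. Our main result, Theorem~\ref{main}, provides for each $\eps>0$ a smooth Yamabe flow $\tilde g(t)$ with
\begin{equation}\label{intro}
\tilde g(t)\neq g(t)\ \text{ for all } t<T,\qquad \tilde g(T)=g(T),\qquad \tilde g(t)\geq(1-\eps)g(t).
\end{equation}
The loss of information is extensive. By Theorem~\ref{dense}, every conformal metric below $g(0)$ can be approximated, in $L_{1,loc}$ for the conformal factor, by initial metrics whose flows arrive exactly at $g(T)$. On $\R^n$ we obtain a complete flow which is the only Yamabe flow with its initial metric, and which becomes Euclidean in finite time. On closed manifolds we obtain the same failure for weak solutions that are smooth outside one point.

To our knowledge, these are the first counterexamples to backward uniqueness for smooth complete Yamabe flows. They are different from the familiar extinction of solutions of \eqref{FD}, where the metric ceases to exist. They also differ from the linear examples of K.~Miller \cite{Mil}, where the coefficients of the equation are designed for the purpose.

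Section~2 studies the equation $\cP[w]=F$ with a source $F$. We single out a cone of \emph{admissible} sources, and show that an admissible source can drive a given smaller metric onto a given flow in finite time.

Section~3 contains the main new idea. A shrinking round sphere, seen in stereographic coordinates at scale $\lambda$, has mass $\int u^p$ proportional to $\lambda^{(n-2)/2}$, while its lifetime does not depend on $\lambda$. It is thus an arbitrarily weak source that stays active for a prescribed time. We prove that every admissible source can be replaced, up to a small error, by many such spheres placed in the initial metric. Spheres were used as timers by G.~Giesen and P.~Topping \cite{GT}, and the slow release of concentrated mass is known from the smoothing theory of very fast diffusion \cite{Vaz}. The spacing of the spheres and the form of the corrector are those of D.~Cioranescu and F.~Murat \cite{CM}.

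In Section~4 we remove a small error exactly by a control acting farther out. The method is that of A.V.~Fursikov and O.Yu.~Imanuvilov \cite{FI}, combined with a fixed point argument as in \cite{LiuZhang}. We include the proofs, because we need them on manifolds. The Carleman estimate is proved in the Appendix.

In Section~5 the two steps are alternated, as in a Runge approximation scheme. Each control is absorbed into a new admissible source, which is in turn replaced by spheres. The sources move to infinity and leave a true Yamabe flow behind.

\textbf{Assumptions on manifolds:}
Throughout, $(\M,g_0)$ is a smooth, connected, non-compact Riemannian manifold without boundary of dimension $n\geq3$. We assume neither completeness nor curvature bounds. We fix $T>0$ and a positive solution $u\in C^\infty(\M\times[0,T])$ of \eqref{FD}. We also fix a smooth proper function $E:\M\to[0,\infty)$.

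\textbf{Notations:}
All norms, integrals and differential operators refer to $g_0$. We write $w(t)$ for $w(\cdot,t)$, and $\supp_x F$ for the projection of $\supp F$ to $\M$. We call $\cP[w]$ the \emph{source} of a positive function $w$. Put
\begin{equation}\label{b}
\alpha:=\frac1{p-1}=\frac{n-2}4,\qquad b_\tau(t):=\Big(\frac{p-1}{p}(\tau-t)_+\Big)^{\alpha},\qquad\text{so that}\quad (b_\tau^p)'=-b_\tau .
\end{equation}
For the De Giorgi--Nash, Krylov--Safonov and Schauder estimates we refer to \cite{LSU,Lie}. They are used in local coordinates on compact sets.

\section{\bf The Yamabe Equation with a Source}

\subsection{\bf The Dirichlet Problem}
Let $D\subset\subset\M$ be open with smooth boundary. Put $Q:=\bar D\times[0,T]$, $V_0:=\sup_D|V|$ and $\nu:=1/4$. A function on $Q$ is called \emph{regular} if it is positive and belongs to $C^{2+\nu,1+\nu/2}(Q)$.

\begin{lem}\label{kato}
Let $v_1,v_2\geq c>0$ be continuous on $Q$, with $\nabla^2v_i$ bounded and $\partial_tv_i\in L_1(Q)$. Suppose that $v_1\leq v_2$ on $\partial D\times[0,T]$. Then
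\[
\sup_t\int_D(v_1^p-v_2^p)_+(t)\leq C\Big(\int_D(v_1^p-v_2^p)_+(0)+\iint_Q(\cP[v_1]-\cP[v_2])_+\Big),
\]
where $C=C(c,V_0,T)$. In particular, the comparison principle holds for such functions.
\end{lem}
\begin{proof}
At each fixed time, Kato's inequality gives $\int_{\{v_1>v_2\}}\Delta(v_1-v_2)\leq0$. Moreover, $(v_1-v_2)_+\leq c^{1-p}(v_1^p-v_2^p)_+$. Integrate the difference of the equations over $\{v_1>v_2\}$ and apply Gronwall's inequality.
\end{proof}

For two positive functions $w,w'$, the difference $y=w'-w$ satisfies
\begin{equation}\label{diff}
p(w')^{p-1}\partial_ty-\Delta y=\cP[w']-\cP[w]-Vy-p\big((w')^{p-1}-w^{p-1}\big)\partial_tw .
\end{equation}

\begin{lem}\label{dirichlet}
Let $w$ be regular. Let $0\leq G\in C^{\nu,\nu/2}(Q)$ and $0<w_0\in C^{2+\nu}(\bar D)$ agree near $\partial D$ with $\cP[w]$ and $w(0)$, respectively. Then there is a unique regular $w'$ with
\[
\cP[w']=G,\qquad w'(0)=w_0,\qquad w'=w\ \text{ on }\partial D\times[0,T].
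\]
If $w_0\geq w(0)$, then $w'$ has a positive lower bound depending only on $w$ and $D$. If $w_0=w(0)$ and $\|G-\cP[w]\|_\infty\leq1$, then $\|w'-w\|_\infty\leq C(w,D)\|G-\cP[w]\|_\infty$.
\end{lem}
\begin{proof}
Let $e$ solve $\Delta e=V_0e$ in $D$ with $e=1$ on $\partial D$. Then $0<e\leq1$, and $ce$ is a stationary subsolution for each $c>0$. The solutions $W(t)$ of $(W^p)'=V_0W+\|G\|_\infty$ are supersolutions. Hence any solution lies between two positive constants, and the lower one depends only on $D$ and the minimum of the data. In this range the equation is uniformly parabolic, and the compatibility condition holds. The H\"older and Schauder estimates and the Leray--Schauder theorem yield existence. Uniqueness follows from Lemma~\ref{kato}. The last assertion follows from \eqref{diff} and the maximum principle.
\end{proof}

\begin{lem}\label{locmax}
Let $O\subset\M$ be open, and let $y_j\in C^{2,1}(O\times[t_0,T])$. Suppose that on the set $\{y_j>0\}$ we have
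\[
y_j\leq C,\qquad \rho_j\partial_ty_j-\Delta y_j\leq C,\qquad 1/C\leq\rho_j\leq C,
\]
with $C$ independent of $j$. If $(y_j)_+\to0$ in $L_1$, then $(y_j)_+\to0$ locally uniformly on $O\times(t_0,T]$. If in addition $y_j(t_0)\leq0$, this holds on $O\times[t_0,T]$.
\end{lem}
\begin{proof}
For $\delta>0$, the function $Y_j=(y_j-\delta)_+^3$ is of class $C^{2,1}$. It satisfies $\rho_j\partial_tY_j-\Delta Y_j\leq 3C^3$, where we set $\rho_j=1$ on $\{y_j\le0\}$. The local maximum principle of Krylov and Safonov \cite[Chapter~VII]{Lie} gives
\[
\sup_{Q_r}Y_j\leq C'\Big(r^{-n-2}\iint_{Q_{2r}}Y_j+r^2\Big)
\]
on small backward parabolic cylinders. Let $j\to\infty$, then $r\to0$, then $\delta\to0$. If $y_j(t_0)\leq 0$, we can first extend $Y_j$ by zero to $t<t_0$.
\end{proof}

\begin{remark}\label{smooth}
Let $w$ be smooth. By \eqref{diff}, the equation $\cP[w+y]=\cP[w]$ has the form
\begin{equation}\label{hom}
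\rho(x,t,y)\,\partial_ty-\Delta y-q(x,t,y)\,y=0,
\end{equation}
where $\rho>0$ and $q$ are smooth for $y>-w$. Its $C^{2,1}$ solutions are smooth. If a sequence of solutions tends to zero locally uniformly on $O\times(t_0,T]$, then it does so with all derivatives, by the interior H\"older and Schauder estimates. The same holds on $O\times[0,T]$ for solutions that vanish at $t=0$, since these can be extended by zero to $t<0$.
\end{remark}

\subsection{\bf Admissible Sources}
A function $F\in C^\infty(\M\times[0,T])$ is called \emph{admissible} if it has compact support in $\M\times[0,T)$ and
\[
(-\partial_t)^nF\geq0 .
\]
Admissible functions are non-negative. A positive $w\in C^\infty(\M\times[0,T])$ is called a \emph{driven flow} if $w-u$ has compact support in $\M\times[0,T)$ and $\cP[w]$ is admissible. For instance, $u$ itself is a driven flow.

\begin{lem}\label{superpos}
Let $F$ be admissible and zero for $t\geq\tau$. Then $F$ is a uniform limit of finite sums $\sum_la_l(x)b_{\tau_l}(t)$, where $0<\tau_l\leq\tau$ and the $a_l\geq0$ are smooth and supported in $\supp_xF$.
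\end{lem}
\begin{proof}
Taylor's formula gives $(n-1)!\,F(x,t)=\int_t^\tau(\sigma-t)^{n-1}(-\partial_t)^nF(x,\sigma)\,d\sigma$. By Euler's beta integral, $(\sigma-t)^{n-1}$ is a positive multiple of $\int_t^\sigma(s-t)^\alpha(\sigma-s)^{n-2-\alpha}\,ds$. Hence, with a constant $c>0$,
\[
F(x,t)=\int_0^\tau a(x,s)b_s(t)\,ds,\qquad a(x,s)=c\int_s^\tau(\sigma-s)^{n-2-\alpha}(-\partial_t)^nF(x,\sigma)\,d\sigma\geq0 .
\]
Since $n-2-\alpha>0$, the function $a$ is continuous, and it is smooth in $x$. Take Riemann sums.
\end{proof}

Let $\varrho\in C^\infty(\M)$ have $0$ as a regular value, with $\{\varrho\geq0\}$ compact. By a \emph{bump} we mean a function $\phi$ which vanishes on $\{\varrho\le0\}$ and equals $\phi_0e^{-1/\varrho}$ on $\{\varrho>0\}$, where $\phi_0\in C^\infty(\M)$ is positive.

\begin{lem}\label{block}
Let $\phi<u(0)^p$ be a bump and $0<\tau<T$. Put $\beta(t)=\exp\big(\frac\Lambda\tau-\frac{\Lambda}{\tau-t}\big)$ for $t<\tau$, and $\beta(t)=0$ for $t\geq\tau$. If $\Lambda$ is sufficiently large, then for every $\delta\in(0,1]$ the function
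\[
w=(u^p-\delta\phi\beta)^{1/p}
\]
is a driven flow, and $(-\partial_t)^n\cP[w]>0$ on $\{\phi>0\}\times[0,\tau)$.
\end{lem}
\begin{proof}
Since $\beta\leq e^{-\Lambda t/\tau^2}$, we have $u^p-\phi\beta\geq c>0$ on $\supp\phi\times[0,T]$ for all large $\Lambda$. We work on $\{\varrho>0\}\times[0,\tau)$. All constants below are independent of $\delta$ and of large $\Lambda$. Put $\psi=\delta\phi\beta$ and $\mu=\Lambda/(\tau-t)^2\geq\Lambda/\tau^2\ge1$. Direct differentiation gives, for $j\leq n+1$,
\[
(-\partial_t)^j\beta=\mu^j\beta\big(1+O(\Lambda^{-1})\big),\qquad \frac{|\nabla\phi|}{\phi}=O(\varrho^{-2}),\qquad\frac{\Delta\phi}{\phi}=\frac{|\nabla\varrho|^2+O(\varrho)}{\varrho^4}.
\]
Write $u-w=H(x,t,\psi)$ with $H(x,t,s)=u-(u^p-s)^{1/p}$, and put $H_0=\partial_sH|_{s=0}=u^{1-p}/p$. Since $\cP[u]=0$ and $H|_{s=0}=0$, the chain rule yields
\[
\cP[w]=-\partial_t\psi+L(u-w)=-\partial_t\psi+H_0\Delta\psi+\psi\Theta,
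\]
where
\[
\Theta=H_1\,\delta\beta\Delta\phi+H_2\,\delta\beta\frac{|\nabla\phi|^2}{\phi}+\Big\langle H_3,\frac{\nabla\phi}{\phi}\Big\rangle+H_4 .
\]
Here the $H_i$ are fixed smooth functions of $(x,t,s)$, evaluated at $s=\psi$. The functions $\Delta\phi$ and $|\nabla\phi|^2/\phi$ are bounded, and $\partial_t^j\psi=O(\mu^j\psi)$. Hence $\partial_t^j\Theta=O(\mu^j\varrho^{-2})$, and
\[
\frac{(-\partial_t)^n\cP[w]}{\mu^n\psi}=\mu\big(1+O(\Lambda^{-1})\big)+\big(H_0+O(\Lambda^{-1})\big)\frac{|\nabla\varrho|^2+O(\varrho)}{\varrho^4}+O(\varrho^{-2}).
\]
There is $\varrho_0>0$ such that, for $\varrho\leq\varrho_0$ and large $\Lambda$, the sum of the last two terms is positive. For $\varrho\geq\varrho_0$ these terms are bounded, and the first term dominates when $\Lambda$ is large.
\end{proof}

\section{\bf Shrinking Spheres as Sources}

Let $D$ and $Q$ be as in Section~2.1. Suppose that $\Sigma\subset D$ is compact, $0<\tau<T$ and $m\ge0$. We say that a sequence of regular functions $w_j$ \emph{approximates} a regular function $w$ \emph{with data} $(\Sigma,\tau,m)$ if $w_j(0)-w(0)$ is smooth and supported in $\Sigma$, and
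\begin{itemize}
\item[(A1)] $(w-w_j)_+\to0$ locally uniformly on $D\times[0,T]$;
\item[(A2)] $w_j\to w$ locally uniformly on $(D\times[0,T])\setminus(\Sigma\times[0,\tau])$;
\item[(A3)] $\sup_t\|w_j(t)-w(t)\|_{L_1(D)}\to0$;
\item[(A4)] $\limsup_j\sup_t\|w_j^p(t)-w^p(t)\|_{L_1(D)}\leq m$.
\end{itemize}
We first treat a source with a single lifetime.

\begin{prop}\label{one}
Let $w$ be regular with $\cP[w]=G+a(x)b_\tau(t)$, where $G\geq0$ and $0\leq a\in C_c^\infty(D)$. Then there are regular $w_j$ with $\cP[w_j]=G$ which approximate $w$ with data $(\supp a,\tau,\|ab_\tau\|_{L_1(Q)})$.
\end{prop}
\begin{proof}
Write $b=b_\tau$. Since $\alpha\geq1/4$, we have $G\in C^{\nu,\nu/2}(Q)$. Let $\delta=\delta_j\to0$. We mostly suppress the index $j$, and all constants are independent of it.

(i) \emph{The spheres.} The radial functions
\[
U_\lambda(r)=c_0\Big(\frac{\lambda}{\lambda^2+r^2}\Big)^{\frac{n-2}2},\qquad c_0=(n(n-2))^\alpha,
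\]
satisfy $-\Delta U_\lambda=U_\lambda^p$ in $\R^n$. By Vitali's theorem, there are finitely many disjoint closed geodesic balls $\B_i=\B(x_i,h_i)\subset\{a>\delta\}$ with $h_i\leq\delta$ which cover $\{a>\delta\}$ up to a set of measure $\delta$. Define $\lambda_i$ and $a_i$ by
\[
n(n-2)c_0\lambda_i^{\frac{n-2}2}=a(x_i)h_i^n,\qquad a_i=\frac{n|U_{\lambda_i}'(h_i)|}{h_i}=a(x_i)\Big(1+\frac{\lambda_i^2}{h_i^2}\Big)^{-n/2}.
\]
As $a(x_i)>h_i$, we have
\begin{equation}\label{scales}
h_i^{n+1}/C\leq\lambda_i^{\frac{n-2}{2}}\leq Ch_i^n,\qquad \lambda_i/h_i\leq C\delta^p .
\end{equation}
On $\B_i$, with $r$ the distance from $x_i$, put
\[
U=U_{\lambda_i}(r),\qquad \bar a=a_i,\qquad \Psi=U_{\lambda_i}(r)-U_{\lambda_i}(h_i)+\frac{a_i}{2n}(r^2-h_i^2).
\]
Extend all three functions by zero. Both $\Psi$ and $\partial_r\Psi$ vanish on $\partial\B_i$, so $\Psi\in C^{1,1}$. Since $|U_\lambda'(r)|/r$ is decreasing, we have $0\leq-r\partial_r\Psi\leq(n-2)U$. The Laplacian of a radial function $f$ is $f''+(\frac{n-1}r+O(r))f'$. It follows that
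\begin{equation}\label{Psi}
0\leq\Psi\leq U\leq\Psi+C\delta^2,\qquad L\Psi=-U^p+\bar a+O(U)\quad\text{a.e.}
\end{equation}
By \eqref{scales}, $\int_{\B_i}U\leq Ch_i^2|\B_i|$. Integrating \eqref{Psi} and using $\int\Delta\Psi=0$, we obtain
\begin{equation}\label{norms}
\int_DU\leq C\delta^2,\qquad \int_D|\bar a-a|\to0,\qquad\int_DU^p\to\int_Da .
\end{equation}

(ii) \emph{An approximate solution.} Let $v=w+b\Psi$. For each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{pointwise}
|v^{p-1}-w^{p-1}|+|v^{p-1}\Psi-b^{p-1}U^p|+|v^p-w^p-b^pU^p|\leq\eta U^p+C_\eta U .
\end{equation}
Indeed, where $U\leq N$ the left side is at most $C(N)U$. Where $U>N$ we have $v/U=b+O(1/N)$ and $\Psi/U=1+O(1/N)$, so the left side is at most $\eta U^p$ if $N$ is large.

By \eqref{Psi} and $(b^p)'=-b$,
\begin{align*}
\cP[v]-G&=\partial_t(v^p-w^p-b^pU^p)+b(a-\bar a)+O(U)\\
&=p(v^{p-1}-w^{p-1})\partial_tw+pb'\,(v^{p-1}\Psi-b^{p-1}U^p)+b(a-\bar a)+O(U).
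\end{align*}
Here $\partial_tw$ is bounded and $b'\in L_1(0,T)$. Thus \eqref{norms} and \eqref{pointwise} show that $\cP[v]-G\to0$ in $L_1(Q)$.

(iii) \emph{The exact solution.} By cutting off $\Psi$ near the spheres $\partial\B_i$, choose a smooth $\tilde\Psi$ with $0\leq\tilde\Psi\leq\Psi$ such that $w_0=w(0)+b(0)\tilde\Psi$ satisfies $\|w_0^p-v(0)^p\|_{L_1}\leq\delta$. Let $w_j$ be the solution given by Lemma~\ref{dirichlet} for $G$ and $w_0$. Then $w_j\geq c>0$ uniformly in $j$. Lemma~\ref{kato}, applied in both directions, gives
\[
\sup_t\|w_j^p(t)-v^p(t)\|_{L_1(D)}\to0 .
\]
Since $|w_j-v|\leq C|w_j^p-v^p|$ and $0\leq v-w\leq CU$, this proves (A3). It also proves (A4), by \eqref{norms}, \eqref{pointwise} and $b(0)^p=\int_0^\tau b$.

(iv) \emph{A bound outside the balls.} By \eqref{Psi}, $L\Psi\leq C$. Hence $W(t)+b(0)\Psi$ is a supersolution if $W(0)=\max w$ and $(W^p)'=V_0W+\|G\|_\infty+Cb(0)$. Consequently
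\begin{equation}\label{outside}
w_j\leq C_1+b(0)\Psi\quad\text{on }Q,\qquad C_1:=W(T).
\end{equation}

(v) \emph{Extinction of all spheres.} An $L_1$ estimate does not exclude that a few spheres survive. We claim that there is a constant $C_2$ such that, for each $\tau'>\tau$ and all large $j$,
\begin{equation}\label{extinct}
w_j\leq C_2\quad\text{on }D\times[\tau',T].
\end{equation}
Fix one ball and drop the index $i$. For small $\sigma>0$, put $\gamma=n-2-\sigma$, $\xi=1+r^2/\lambda^2$, and
\[
P=c_0\lambda^{-\frac{n-2}2}\xi^{-\gamma/2}\geq U,\qquad Z=\frac{\gamma\,(n+\sigma(\xi-1))}{\lambda^2\xi^2}\geq\frac{\gamma\sigma}{2h^2}.
\]
The Euclidean Laplacian of $P$ is $-ZP$, and $|rP'|\leq\gamma P$. Hence $-LP\geq(1-\sigma)ZP$ on the ball once $\delta$ is small.

Let $\vartheta=2\sigma/(n-2)\in(0,1)$. The tangent line of $\xi^\vartheta$ at $\xi=p+1$ gives $\xi^\vartheta\leq(p+1)^\vartheta(1+\sigma(\xi-1)/n)$. Therefore
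\[
P^{p-1}=\frac{n(n-2)\xi^\vartheta}{\lambda^2\xi^2}\leq k_\sigma Z,\qquad k_\sigma:=\frac{n-2}{\gamma}(p+1)^\vartheta\to1\quad\text{as }\sigma\to0 .
\]
Let $W_1$ solve $(W_1^p)'=V_0W_1+\|G\|_\infty$ with $W_1(0)=C_1$. Consider $\bar v=W_1(t)+B(t)P$, where $B$ is positive and decreasing. The two lower bounds for $Z$ imply
\[
\bar v^{p-1}\leq(1+\sigma)B^{p-1}P^{p-1}+C_\sigma'\leq Z\big((1+\sigma)k_\sigma B^{p-1}+C_\sigma h^2\big).
\]
Moreover,
\[
\cP[\bar v]\geq\|G\|_\infty+P\big((1-\sigma)BZ-p\bar v^{p-1}|B'|\big).
\]
So $\bar v$ is a supersolution if we define $B$ by
\[
-pB'\big((1+\sigma)k_\sigma B^{p-1}+C_\sigma h^2\big)=(1-\sigma)B,\qquad B(0)=b(0).
\]
By \eqref{outside}, $w_j\leq\bar v$ on the parabolic boundary of $\B\times[0,T]$, and hence inside.

Separate the variables in the equation for $B$, and use $\frac p{p-1}b(0)^{p-1}=\tau$ and \eqref{scales}. We find that $B$ reaches the value $\lambda^{(n-2)/2}$ no later than at time
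\[
\frac{1+\sigma}{1-\sigma}\,k_\sigma\tau+C_\sigma''h^2|\log h| .
\]
This is less than $\tau'$ if first $\sigma$ and then $\delta$ is small. From then on $BP\leq c_0$. Together with \eqref{outside}, this proves \eqref{extinct} with $C_2=W_1(T)+c_0$.

(vi) \emph{Uniform convergence.} On $\{w_j<w\}$ the functions $w_j$ lie between two fixed positive constants, and $w_j(0)\geq w(0)$. By \eqref{diff} and (A3), Lemma~\ref{locmax} applies to $w-w_j$ and gives (A1). By \eqref{outside} and \eqref{extinct}, it applies to $w_j-w$ on $(D\setminus\supp a)\times[0,T]$, where this function vanishes initially, and on $D\times[\tau',T]$ for each $\tau'>\tau$. This gives (A2).
\end{proof}

\begin{theorem}\label{realize}
Let $w$ be smooth and positive on $Q$ with $\cP[w]=G+F$. Suppose that $G\geq0$, and that $F$ is admissible, vanishes for $t\geq\tau$, and has $\Sigma:=\supp_xF\subset D$. Then there are regular $w_j\in C^\infty(D\times[0,T])$ with $\cP[w_j]=G$ which approximate $w$ with data $(\Sigma,\tau,\|F\|_{L_1})$.
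\end{theorem}
\begin{proof}
It suffices to achieve (A1)--(A4) up to a prescribed error, with (A1) and (A2) on prescribed compact sets. By Lemmas~\ref{superpos} and \ref{dirichlet}, we may replace $F$ by a finite sum $\sum_la_lb_{\tau_l}$. This changes $w$ uniformly by as little as we please, and does not change $w(0)$.

Now apply Proposition~\ref{one} to the summands one after the other, each time counting the remaining summands as part of $G$. The function obtained in each step is regular, so the next step can be carried out with any accuracy. The finitely many errors add up, and so do the bounds in (A4). The final function has a smooth source and a smooth initial value. It is therefore smooth on $D\times[0,T]$.
\end{proof}

\section{\bf Exact Controllability}

Let $D'\subset\subset D''\subset\subset\M$ be open and $I=[s_1,s_2]\subset[0,T]$. We impose no boundary conditions in this section; the boundary values play the role of the control. Consider
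\begin{equation}\label{A}
\cA y=\rho\,\partial_ty-\Delta y-qy,\qquad \rho\geq1/\Gamma,\quad \|\rho\|_{C^1}+\|q\|_\infty\leq\Gamma,
\end{equation}
with coefficients on $\bar D''\times I$. The formal adjoint is $\cA^*z=-\partial_t(\rho z)-\Delta z-qz$.

\begin{lem}\label{linear}
Let $\rho$ and $q$ be smooth. For each $y_0\in C^\infty(\bar D'')$ there is $y\in C^\infty(D''\times I)$ with
\begin{equation}\label{null}
\cA y=0,\qquad y(s_1)=y_0,\qquad y(s_2)=0,\qquad\|y\|_{L_2(D''\times I)}\leq C_3\|y_0\|_{L_2(D'')},
\end{equation}
where $C_3$ depends only on $D''$, $I$ and $\Gamma$.
\end{lem}
\begin{proof}
By Proposition~\ref{carleman}, $\|z(s_1)\|_{L_2}\leq C\|\cA^*z\|_{L_2}$ for all $z\in C_c^\infty(D''\times I)$. These functions need not vanish at $s_1$ or $s_2$. The Hahn--Banach theorem yields $y\in L_2(D''\times I)$, satisfying the bound in \eqref{null}, such that
\[
\iint y\,\cA^*z=\int\rho(s_1)\,y_0\,z(s_1)\qquad\text{for all such }z .
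\]
Extend the coefficients smoothly in time. The extension of $y$ by zero to $t>s_2$ is a distributional solution of $\cA y=0$ for $t>s_1$. By hypoellipticity, $y$ is smooth for $t>s_1$, and $y(s_2)=0$. Near a point of $D''\times\{s_1\}$, subtract a smooth local solution with initial value $y_0$. The difference, extended by zero to $t<s_1$, is again a distributional solution. So $y$ is smooth up to $t=s_1$, and $y(s_1)=y_0$.
\end{proof}

\begin{prop}\label{control}
Let $w$ be smooth and positive on $\M\times[0,T]$. There are $\delta_0,C>0$ with the following property. If $y_0\in C^\infty(\bar D'')$ and $\|y_0\|_{C^3}\leq\delta_0$, then there is $y\in C^{2,1}(D'\times I)$ with
\[
\cP[w+y]=\cP[w],\qquad y(s_1)=y_0,\qquad y(s_2)=0,\qquad\|y\|_\infty\leq C\|y_0\|_{C^3}.
\]
\end{prop}
\begin{proof}
Choose $\zeta\in C_c^\infty(D'',[0,1])$ with $\zeta=1$ on $D'$, and a smooth compact neighborhood $S\subset D''$ of $\supp\zeta$. Let $\cK$ be the closed ball of radius $\frac12\min_{\bar D''\times I}w$ in $X:=C^{2+\nu,1+\nu/2}(S\times I)$. It is a convex compact subset of $C(S\times I)$.

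For $\eta\in\cK$, let $\cA_\eta$ be the operator \eqref{A} with the coefficients $\rho(x,t,\zeta\eta)$ and $q(x,t,\zeta\eta)$ from \eqref{hom}. These coefficients are positive in the case of $\rho$, and they are bounded in $C^1$, uniformly in $\eta$. They are uniform limits of smooth coefficients that are bounded in $C^1$ and satisfy \eqref{A} with one fixed $\Gamma$.

Let $\Phi(\eta)$ be the set of restrictions to $S\times I$ of those $y\in C^{2+\nu,1+\nu/2}_{loc}(D''\times I)$ which satisfy \eqref{null} for $\cA_\eta$. This set is convex. By the local $L_2$--$L_\infty$ estimate and the Schauder estimate, both interior in space and valid up to the initial time, such $y$ are bounded in $C^{2+\nu,1+\nu/2}(S'\times I)$ by $C(S')\|y_0\|_{C^3}$, for each compact $S'\subset D''$. This has three consequences. First, $\Phi(\eta)\subset\cK$ if $\delta_0$ is small. Second, $\Phi$ has a closed graph, by the Arzel\`a--Ascoli theorem. Third, $\Phi(\eta)$ is non-empty: apply Lemma~\ref{linear} to the smooth approximations of the coefficients and pass to the limit.

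The Kakutani--Fan theorem \cite{Fan} states that a map with closed graph from a convex compact set to its non-empty convex subsets has a fixed point. So there is $y\in\Phi(y)$. On $D'\times I$ it solves \eqref{hom}.
\end{proof}

\section{\bf The Yamabe Flow}

\subsection{\bf The Yamabe Flow on Non-Compact Manifolds}
The following proposition replaces the source of a driven flow by a much smaller one, located as far out as we wish.

\begin{prop}\label{step}
Let $w$ be a driven flow with source $F$. Let $K,K'\subset\M$ be compact with $K\cap\supp_xF=\emptyset$, and let $k\in\N$, $\eps\in(0,1)$ and $T'\in(0,T)$. Then there is a driven flow $w^+$, with source $F^+$, such that
\begin{itemize}
\item[(a)] $K'\cap\supp_xF^+=\emptyset$ and $\|F^+\|_{L_1}\leq\eps$;
\item[(b)] $\|w^+-w\|_{C^k(K\times[0,T])}\leq\eps$;
\item[(c)] $w^+\geq(1-\eps)w$ on $\M\times[0,T]$;
\item[(d)] $\sup_t\|w^+-w\|_{L_1(\M)}\leq\eps$ and $\sup_t\|(w^+)^p-w^p\|_{L_1(\M)}\leq\|F\|_{L_1}+\eps$;
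\item[(e)] for some compact $A\subset\M$, we have $\int_A(u-w^+)(t)>0$ for all $t\in[0,T']$.
\end{itemize}
\end{prop}
\begin{proof}
(i) \emph{A new source.} Choose times $T'<\tau<s_1<s_2<\tau^+<T$ such that $w=u$ for $t\geq\tau$. Choose regular values $e_0<e_1<\dots<e_5$ of $E$ and put $D_i=\{E<e_i\}$. We take $e_0$ so large that $D_0$ contains $K$, $K'$ and $\supp_x(w-u)$. Let $\phi<u(0)^p$ be a bump with $\varrho=(E-e_0)(e_5-E)$, and put $A=\supp\phi$.

Apply Lemma~\ref{block} with the time $\tau^+$, and set $\hat w=(w^p-\delta\phi\beta)^{1/p}$. Since $w=u$ near $A$, we have $\cP[\hat w]=F+G$, where $G$ is admissible, $\supp_xG\subset A$, and
\begin{equation}\label{strict}
(-\partial_t)^nG>0\quad\text{on }\{e_0<E<e_5\}\times[0,\tau^+).
\end{equation}
We fix $\delta>0$ so small that
\[
\|G\|_{L_1}\leq\eps/2,\qquad \hat w\geq(1-\eps/2)w,\qquad\sup_t\big(\|\hat w-w\|_{L_1}+\|\hat w^p-w^p\|_{L_1}\big)\leq\eps/2 .
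\]
Note that $\hat w=w$ on $D_0$, and that $\int_A(u-\hat w)(t)$ has a positive lower bound on $[0,T']$.

(ii) \emph{Removing the old source.} Put $\Sigma=\supp_xF$. Theorem~\ref{realize}, applied to $\hat w$ on $D_4$, gives functions $w_j$ with $\cP[w_j]=G$. The differences $y_j=w_j-\hat w$ solve \eqref{hom}, with $\hat w$ in place of $w$, outside $\Sigma\times[0,\tau]$. By (A2) and Remark~\ref{smooth}, $y_j(s_1)\to0$ in $C^3(\bar D_3)$.

(iii) \emph{Removing the error.} For large $j$, apply Proposition~\ref{control} to $\hat w$ and $y_j(s_1)$, with $D'=D_2$ and $D''=D_3$. Define $y_j^*$ on $D_2\times[0,T]$ to be $y_j$ for $t\leq s_1$, the controlled solution for $s_1\leq t\leq s_2$, and zero for $t\geq s_2$. By the equation, the time derivatives match at $s_1$ and $s_2$. Hence $y_j^*$ is smooth, and
\[
\cP[\hat w+y_j^*]=G\quad\text{on }D_2\times[0,T].
\]
Moreover, $y_j^*\to0$ uniformly on $D_2\times[s_1,T]$. By (A2) and Remark~\ref{smooth}, $y_j^*\to0$ with all derivatives, locally uniformly on $(D_2\setminus\Sigma)\times[0,T]$.

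(iv) \emph{Cutting off.} Choose $\chi\in C_c^\infty(D_2,[0,1])$ with $\chi=1$ near $\bar D_1$, and put
\[
w^+=\hat w+\chi y_j^* .
\]
This function is smooth and positive, and it equals $u$ outside $\bar D_5\times[0,\tau^+]$. The set $Y=\supp\chi\setminus D_1$ is a compact subset of $\{e_0<E<e_5\}$. The function $\cP[w^+]-G$ vanishes outside $Y\times[0,s_2]$, and it tends to zero with all derivatives as $j\to\infty$. By \eqref{strict}, $(-\partial_t)^nG$ has a positive lower bound on $Y\times[0,s_2]$. Therefore $\cP[w^+]$ is admissible for large $j$, and $w^+$ is a driven flow.

For large $j$, (a) holds because $\supp_x\cP[w^+]\subset A$ and $\|G\|_{L_1}\leq\eps/2$. Assertion (b) follows from (iii), since $K\subset D_0\setminus\Sigma$. Assertion (c) follows from (A1) and (iii). Assertions (d) and (e) follow from (A3), (A4) and (iii), because $w^+$ lies between $\hat w$ and $\hat w+y_j^*$.
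\end{proof}

\begin{theorem}\label{general}
Let $w$ be a driven flow with source $F$. Let $K$ be a compact set disjoint from $\supp_xF$, and let $k\in\N$ and $\eps\in(0,1)$. Then \eqref{FD} has a positive solution $\tilde u\in C^\infty(\M\times[0,T])$ such that
\begin{itemize}
\item[(a)] $\tilde u-u$ vanishes to infinite order on $\M\times\{T\}$;
\item[(b)] $\tilde u(t)\neq u(t)$ for every $t\in[0,T)$;
\item[(c)] $\tilde u\geq(1-\eps)w$ on $\M\times[0,T]$, and $\|\tilde u-w\|_{C^k(K\times[0,T])}\leq\eps$;
\item[(d)] $\sup_t\|\tilde u-w\|_{L_1(\M)}\leq\eps$ and $\sup_t\|\tilde u^p-w^p\|_{L_1(\M)}\leq\|F\|_{L_1}+\eps$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose compact sets $K=K_0\subset K_1\subset\cdots$ whose interiors cover $\M$, and times $T_l\uparrow T$. Start with $w_0=w$. Given a driven flow $w_l$ whose source $F_l$ satisfies $K_l\cap\supp_xF_l=\emptyset$, let $w_{l+1}$ be obtained from Proposition~\ref{step} with the data $K_l$, $K_{l+1}$, $k+l$, $\eps_l$ and $T_l$. Let $A_l$ be the set in part (e) of that proposition, and put
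\[
\gamma_l=\min_{0\le t\leq T_l}\int_{A_l}(u-w_{l+1})(t)>0 .
\]
We choose the numbers $\eps_l$ inductively, so that $\eps_l\leq2^{-l-2}\eps$, and $\eps_l\leq2^{-l-1}\gamma_i$ for all $i<l$.

By Proposition~\ref{step}(b), the sequence $w_l$ converges in $C^\infty_{loc}(\M\times[0,T])$ to a function $\tilde u$. Multiplying the lower bounds and summing the error estimates gives (c) and (d). In particular, $\tilde u>0$. Since $F_l=0$ on $K_l\times[0,T]$, the limit solves \eqref{FD}. Each $w_l-u$ vanishes near $t=T$, which gives (a). Finally, for $t\leq T_l$,
\[
\int_{A_l}(u-\tilde u)(t)\geq\gamma_l-\sum_{i>l}\eps_i\geq\gamma_l/2>0 .
\]
This proves (b).
\end{proof}

Taking $w=u$, we arrive at our main result.

\begin{theorem}\label{main}
Let $g(t)$, $t\in[0,T]$, be a smooth Yamabe flow on a connected non-compact manifold $\M$ of dimension $n\geq3$, and let $\eps\in(0,1)$. Then there is a smooth Yamabe flow $\tilde g(t)$, $t\in[0,T]$, in the same conformal class, such that
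\[
\tilde g(t)\neq g(t)\ \text{ for all } t<T,\qquad \tilde g(T)=g(T),\qquad \tilde g(t)\geq(1-\eps)g(t)\ \text{ for all }t .
\]
The metric $\tilde g(t)$ is complete whenever $g(t)$ is. If $g$ exists beyond $T$, then setting $\tilde g(t)=g(t)$ for $t>T$ defines a smooth Yamabe flow. One can also require that $\sup_t\|\tilde u^p-u^p\|_{L_1(\M)}\leq\eps$ for the conformal factors, and that $\tilde g$ is $\eps$-close to $g$ in $C^k$ on a given compact subset of $\M\times[0,T]$.
\end{theorem}

The flows which arrive at $g(T)$ need not start near $g(0)$.

\begin{theorem}\label{dense}
Let $h\in C^\infty(\M)$ with $0<h\leq u(0)$, let $K\subset\M$ be compact, and let $\eps>0$. Then \eqref{FD} has a smooth solution $\tilde u$ with $\inf(\tilde u/u)>0$ such that
\[
\|\tilde u(0)-h\|_{L_1(K)}<\eps,\qquad \tilde u(T)=u(T),\qquad \tilde u(t)\neq u(t)\ \text{ for all }t<T .
\]
\end{theorem}
\begin{proof}
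After multiplying $h$ by a constant slightly less than $1$, we may assume that $h<u(0)$. Let $e$ be a regular value of $E$ with $K\subset\{E<e\}$, and put $\varrho=e-E$. Choose $\zeta\in C_c^\infty(\{\varrho>0\},[0,1])$ with $\zeta=1$ on $K$. Then
\[
\phi=(u(0)^p-h^p)\big(\zeta+(1-\zeta)e^{-1/\varrho}\big)\quad\text{on }\{\varrho>0\}
\]
defines a bump with $\phi<u(0)^p$. Lemma~\ref{block}, with $\delta=1$, gives a driven flow $w$ with $w(0)=h$ on $K$. As $w=u$ outside a compact set, we have $\inf(w/u)>0$. Now apply Theorem~\ref{general}, with the empty compact set.
\end{proof}

\subsection{\bf Euclidean Space and Compact Manifolds}
On $\R^n$, equation \eqref{FD} for $u^p$ is the fast diffusion equation with exponent $1/p$. By \cite{HP}, its smooth positive solutions are determined by their initial values, whatever their growth. So the next result cannot be attributed to any ambiguity in the forward evolution.

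\begin{cor}\label{euclid}
Let $n\geq3$ and $T>0$.
\begin{itemize}
\item[(a)] There is a smooth complete Yamabe flow $\tilde g(t)$, $t\geq0$, on $\R^n$ which equals the Euclidean metric for all $t\geq T$ and has non-constant scalar curvature for every $t<T$. It is the only Yamabe flow with initial metric $\tilde g(0)$.
\item[(b)] Every smooth positive function on $\R^n$ is a limit in $L_{1,loc}$ of initial conformal factors of complete Yamabe flows that are flat at time $T$.
\end{itemize}
\end{cor}
\begin{proof}
(a) Apply Theorem~\ref{general} to $w=u\equiv1$, and put $\tilde u=1$ for $t>T$. Suppose that $\tilde g(t)$ has constant scalar curvature for some $t<T$. Then $\Delta\tilde u=c\tilde u^p$ at that time, while $\tilde u\geq1-\eps$ and $\tilde u-1\in L_1$. Testing with $\chi(x/R)$ for a cut-off function $\chi$ and letting $R\to\infty$ shows that $c=0$. Hence $\tilde u(t)-1$ is harmonic and integrable, so it vanishes. This contradicts Theorem~\ref{general}(b).

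(b) On a given compact set, the function agrees with a smooth positive $h$ that is bounded by a constant $C$. Apply Theorem~\ref{dense} to $u\equiv C$.
\end{proof}

\begin{cor}\label{closed}
Let $u$ be a smooth positive solution of \eqref{FD} on $\mathsf N\times[0,T]$, where $\mathsf N$ is a closed connected manifold of dimension $n\geq3$, and let $x_0\in\mathsf N$. Then there is a distributional solution $\tilde u\geq u/2$ on $\mathsf N\times(0,T)$, with $\tilde u^p\in L_\infty((0,T),L_1(\mathsf N))$, which is smooth on $(\mathsf N\setminus\{x_0\})\times[0,T]$ and satisfies $\tilde u(t)=u(t)$ if and only if $t=T$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{general} on $\M=\mathsf N\setminus\{x_0\}$, with $w=u$ and $\eps=1/2$. Let $\chi_r$ be a standard cut-off function for the ball of radius $r$ around $x_0$. The exponent conjugate to $p$ is $p'=(n+2)/4<n/2$. Hence $\chi_r\to0$ in $W^2_{p'}$ as $r\to0$. Since $\tilde u(t)$ is bounded in $L_p$, the equation extends across $x_0$.
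\end{proof}

\begin{rmk}
(a) Let $g$ be one of the real analytic flows constructed in \cite{ShaoSim} on a non-compact connected manifold, and let $T$ be an interior time of its interval of existence. The flow $\tilde g$ of Theorem~\ref{main}, continued by $g$, is smooth and complete, and its conformal factor is bounded away from zero on compact time intervals. It is not analytic in time, since $\tilde g-g$ vanishes for $t>T$ but not identically. Thus the analyticity theorem of \cite{ShaoSim} does not extend to arbitrary complete flows on any of these manifolds.

(b) The assumption $n\geq3$ enters through the factor $\lambda^{(n-2)/2}$. On a surface, a sphere with a given lifetime has a fixed area, so it cannot serve as a weak source. Our method does not decide whether complete Ricci flows on surfaces are unique backward in time.
\end{rmk}

\section{\bf Appendix}

The following estimate is a special case of the method of \cite{FI}. No boundary terms occur, since the functions have compact support in space.

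\begin{prop}\label{carleman}
Let $D''$, $I$ and $\cA$ be as in \eqref{A}. There is $C=C(D'',I,\Gamma)$ such that
\[
\|z(s_1)\|_{L_2(D'')}\leq C\|\cA^*z\|_{L_2(D''\times I)},\qquad z\in C_c^\infty(D''\times I).
\]
\end{prop}
\begin{proof}
There is $d\in C^\infty(\M)$ without critical points in $\bar D''$. To see this, choose a connected open set $O$ with $\bar D''\subset O\subset\subset\M$. As $\M$ is connected and non-compact, $O\neq\bar D''$. A Morse function on $\M$ has finitely many critical points in $O$. They can be moved into $O\setminus\bar D''$ by a diffeomorphism with compact support in $O$.

For $\kappa,s\geq1$, put
\[
\varphi=e^{\kappa d},\qquad\theta=\big((t-s_1)(s_2-t)\big)^{-2},\qquad\Xi=\theta\,\big(1+\max_{\bar D''}\varphi-\varphi\big),\qquad v=e^{-s\Xi}z .
\]
Then $\theta\geq c>0$, $|\theta'|\leq C\theta^{3/2}$, and $v$ vanishes to infinite order at $s_1$ and $s_2$. With $m=\Delta\varphi+\kappa^2\varphi|\nabla d|^2$, we have
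\[
e^{-s\Xi}(\rho\partial_tz+\Delta z)=J_1+J_2+J_3,
\]
where
\[
J_1=\Delta v+s^2\theta^2|\nabla\varphi|^2v,\qquad J_2=\rho\partial_tv-2s\theta\langle\nabla\varphi,\nabla v\rangle-s\theta mv,\qquad|J_3|\leq C_\kappa s\theta^{3/2}|v| .
\]
Integration by parts gives
\begin{align*}
\iint J_1J_2={}&\iint s\theta\big(2\nabla^2\varphi(\nabla v,\nabla v)+\kappa^2\varphi|\nabla d|^2|\nabla v|^2\big)\\
&+\iint s^3\theta^3\big(2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-\kappa^2\varphi|\nabla d|^2|\nabla\varphi|^2\big)v^2\\
&+\frac12\iint\Big(\partial_t\rho\,|\nabla v|^2-\big(s\theta\Delta m+s^2\partial_t(\theta^2\rho)|\nabla\varphi|^2\big)v^2\Big)-\iint\partial_tv\,\langle\nabla\rho,\nabla v\rangle .
\end{align*}
Since $\nabla^2\varphi=\kappa^2\varphi\,\nabla d\otimes\nabla d+\kappa\varphi\nabla^2d$, the first two lines are bounded below by
\[
\iint\varphi\,\big(\kappa^2|\nabla d|^2-2\kappa|\nabla^2d|\big)\big(s\theta|\nabla v|^2+s^3\theta^3|\nabla\varphi|^2v^2\big).
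\]
Expressing $\partial_tv$ through $J_2$, we get
\[
|\partial_tv\,\langle\nabla\rho,\nabla v\rangle|\leq\tfrac14J_2^2+C(1+\kappa s\theta\varphi)|\nabla v|^2+C_\kappa s^2\theta^2v^2,
\]
where $C$ is independent of $\kappa$ and $s$. Fix $\kappa$ large, so that the terms linear in $\kappa$ are absorbed by $\kappa^2|\nabla d|^2$. For all large $s$ it follows that
\[
\iint(J_1+J_2)^2\geq\iint(J_2^2+2J_1J_2)\geq c\iint s^3\theta^3v^2 .
\]
Increasing $s$, we absorb $J_3$ and the term $(\partial_t\rho+q)z$ of $\cA^*z$. This gives
\[
\iint\theta^3e^{-2s\Xi}z^2\leq C\iint e^{-2s\Xi}|\cA^*z|^2\leq C\|\cA^*z\|_{L_2}^2 .
\]
Hence $\|z(t)\|_{L_2}\leq C\|\cA^*z\|_{L_2}$ for some $t$ in the middle third of $I$. Finally,
\[
-\frac{d}{dt}\int\rho z^2\leq C\int\rho z^2+\int|\cA^*z|^2,
\]
and Gronwall's inequality carries this bound back to $s_1$.
\end{proof}

\end{document}
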